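\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\polylog}{polylog}

\title{The Time Complexity of Private Graph Sparsification:\\ A Tight Trade-off via Orthogonal Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how fast a differentially private algorithm can release a synthetic graph that preserves all cuts of an $n$-node, $m$-edge graph up to a factor $1+\gamma$ and an additive error $B$. Without privacy, nearly linear time suffices even for $B=0$. With privacy, recent work lowered the error attainable in polynomial time from $n^{1.5}$ to the optimal $\Theta(n\log n)$, by repeatedly solving dense semidefinite programs.

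We show that the answer is $m+n^3/B$. We give a pure $\eps$-DP algorithm with additive error $\tO(B/\eps)$ and running time $\tO(m+n^3/B)$. In particular, nearly optimal error takes $\tO(n^2)$ time. Under the Planted Orthogonal Vectors conjecture, we prove that this trade-off cannot be polynomially improved for any $B$ between $n$ and $n^{1.5}$, even with approximate DP and an arbitrary computable dependence on $\gamma$. Under that conjecture, nearly optimal error therefore requires quadratic time even on sparse graphs, and $n^{1.5}$ is the true error barrier for nearly linear time. Conversely, if the worst-case Orthogonal Vectors hypothesis fails, then nearly optimal error is attainable in truly subquadratic time on sparse graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs of friendships, payments and contacts are valuable to analyze and dangerous to publish. Many questions about them, such as how to cluster or partition the nodes, depend only on cut values. A curator can support all these questions at once by publishing a synthetic graph that has nearly the same cuts as the real one but reveals little about any individual edge.

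The accepted way to formalize the last requirement is \emph{differential privacy (DP)}~\cite{DMNS06}. Two weighted graphs on the same public node set are \emph{neighboring} if their weights differ on one pair of nodes, by at most one. An algorithm $\cA$ is $(\eps,\delta)$-DP if $\Pr(\cA(G)\in O)\le e^\eps\Pr(\cA(G')\in O)+\delta$ for all neighboring $G,G'$ and all events $O$. The case $\delta=0$ is \emph{pure} DP, written $\eps$-DP.

Let $w_G(S)$ be the weight of the edges leaving $S$ in a graph $G=(V,E,w)$. The task is to release privately a non-negative weighted graph $H$, as a list of edges, such that
\begin{equation}\label{eq:goal}
|w_G(S)-w_H(S)|\le\gamma\, w_G(S)+B\qquad\text{for all }S\subseteq V.
\end{equation}
For more than a decade the best worst-case error in polynomial time was $B\approx n^{1.5}$~\cite{GRU12,EKKL20,LUZ24}. Aamand et al.~\cite{ACD25} broke this barrier with $B=n^{1.25+o(1)}$ and asked how far one can go. Fan et al.~\cite{FLP26} reached $n^{13/12+o(1)}$, Eli\'a\v{s} et al.~\cite{EKK26} reached $O(n\log^7n)$, and Liu and Meng~\cite{LM26} proved that $\Theta(n\log n)$ is the answer.

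This settles the problem if ``efficient'' means polynomial time. But a main purpose of a sparsifier is to make other algorithms fast, and non-private sparsifiers can be built in nearly linear time~\cite{BK96,ST11}. The algorithms of~\cite{EKK26,LM26} instead solve polynomially many dense $n\times n$ semidefinite programs. Can private sparsification be as fast as non-private sparsification? If not, what does privacy cost in time?

We answer both questions, with an algorithm and a matching conditional lower bound. Throughout, $\tO$ hides factors polynomial in $\log n$ and $1/\gamma$.

\begin{theorem}\label{thm:upper}
Let $\gamma\in(0,1/2)$, $\eps\in(0,1]$ and $n\le B\le n^2$. There is an $\eps$-DP algorithm that, on any non-negative weighted graph $G$ with $n$ nodes and $m$ edges, runs in expected time $\tO(m+n^3/B)$ and outputs a non-negative weighted graph $H$ with $n\gamma^{-2}\polylog (n/\gamma)$ edges such that, with high probability,
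\[
|w_G(S)-w_H(S)|\le\gamma\, w_G(S)+\tO(B/\eps)\cdot\frac{|S|}{n}\qquad\text{for all }S\subseteq V.
\]
\end{theorem}

The lower bound rests on the Planted Orthogonal Vectors (OV) conjecture of K\"uhnemann, Polak and Rosen~\cite{KPR25}. It says that detecting an orthogonal pair hidden among $N$ random Boolean vectors takes $N^{2-o(1)}$ time; see Conjecture~\ref{conj:pov}.

\begin{theorem}\label{thm:lower}
Assume the Planted OV conjecture. Fix $a\in[0,1/2)$, $\eta>0$ and a computable function $f$. There is no $(1,1/n)$-DP algorithm that, given $\gamma>0$ and an unweighted $n$-node graph with at most $n^{1+a+\eta}$ edges, runs in expected time $f(\gamma)\,n^{2-a-\eta}$ and satisfies \eqref{eq:goal} with $B=f(\gamma)\,n^{1+a}$ with probability at least $2/3$.
\end{theorem}

To our knowledge this is the first computational lower bound for private cut release. The two theorems determine the error that each time budget can buy.

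\begin{corollary}\label{cor:budget}
For $c\in[1,2]$, additive error $\tO(n^{3/(1+c)}/\eps)$ is attainable with $\eps$-DP in expected time $\tO((m+n)^c)$. For $c\in[1,2)$, no smaller exponent of $n$ is attainable in that time unless the Planted OV conjecture fails.
\end{corollary}

For $c=1$ the exponent is $3/2$. So, under the conjecture, the $n^{1.5}$ barrier that~\cite{ACD25} broke for polynomial time is real for nearly linear time. Their error $n^{1.25}$ corresponds to time $m^{1.4}$, and nearly linear error corresponds to quadratic time.

Fine-grained hypotheses are sometimes refuted~\cite{Fis26}. Our last theorem shows that OV is the right problem to compare with in any case, since progress on it would give faster private sparsifiers.

\begin{theorem}\label{thm:converse}
If the worst-case OV hypothesis is false, then there is $c>0$ such that, for every constant $\gamma$, the guarantee of Theorem~\ref{thm:upper} for $B=n$ can be achieved in expected time $\tO(m+n^{2-c})$.
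\end{theorem}

Table~\ref{tab} compares the bounds. Our error has more factors of $\log n$ and $1/\gamma$ than that of~\cite{LM26}, and we have not optimized them. We prove Theorem~\ref{thm:upper} in Sections~\ref{sec:sparsifier} and~\ref{sec:recovery}, Theorem~\ref{thm:lower} in Section~\ref{sec:lower}, and Theorem~\ref{thm:converse} in Section~\ref{sec:converse}. Section~\ref{sec:apps} gives applications and Section~\ref{sec:conclusion} lists open questions.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
\textbf{Reference}&\textbf{DP}&\textbf{Mult.\ Error}&\textbf{Additive Error}&\textbf{Runtime}\\\hline
\cite{GRU12}&Pure&$1$&$O(n^{1.5})$&Polynomial\\
\cite{ACD25}&Approx&$1+\gamma$&$n^{1.25+o(1)}$&Polynomial\\
\cite{FLP26} (unweighted)&Approx&$1+\gamma$&$n^{13/12+o(1)}$&Polynomial\\
\cite{EKK26}&Approx&$1+\gamma$&$O(n\log^7n)$&Polynomial\\
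\cite{LM26}&Approx&$1+\gamma$&$O(n\log n)$&Polynomial\\\hline
\textbf{Theorem~\ref{thm:upper}}&Pure&$1+\gamma$&$\tO(n^{1+a})$&$\tO(m+n^{2-a})$\\
\textbf{Theorem~\ref{thm:lower}} (conditional)&Approx&$1+\gamma$&$n^{1+a}$&at least $n^{2-a-o(1)}$
\end{tabular}
\caption{Private synthetic graphs that preserve all cuts, for constant $\eps$, inverse polynomial $\delta$, and $0\le a<1/2$. The dependence on $\gamma$ is omitted.}\label{tab}
\end{table}

\subsection{Related Work}
Zou, Liu and Upadhyay~\cite{ZLU25} release private synthetic graphs in nearly linear time with purely additive error, which cannot beat $n^{1.5}$ in the worst case~\cite{EKKL20}. Known hardness results for private synthetic data use cryptography~\cite{DNRRV09,UV11} and concern settings where superpolynomial time is needed. We borrow their principle that accurate private data must contain valid records that are absent from the input. Alman et al.~\cite{ACSS20} use closest pair problems to show that implicitly given geometric graphs are hard to sparsify. Our hard graphs are given explicitly and are easy to sparsify without privacy.

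Our algorithm builds a graph from a short sequence of packing semidefinite programs. This framework is due to Lee and Sun~\cite{LS17}. Jambulapati et al.~\cite{JLMSST23} used it to recover a Laplacian from matrix-vector products in $\tO(n^2)$ time. Private power iteration was studied in~\cite{HR13,HP14}, with error that depends on the coherence of the matrix. We need a version without that dependence.

\subsection{Technical Contribution}
In this overview $\eps$ and $\gamma$ are constants.

\paragraph{The algorithm.}
Let $d=B/n$. Heavy edges can be released directly. Restricting the light edges to a public random set $C$ of about $n^2/d$ pairs, and scaling by $d$, costs error $\tO(nd)$. It remains to approximate a private graph with public support $C$ in time $\tO(|C|)$ and with error $\tO(1)$ per node. We do this with $\tO(1)$ Frank--Wolfe steps on the trace of a high power of the error matrix. The private graph enters only through the gradient, which we estimate by power iteration.

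\paragraph{A private power method.}
To multiply a vector $x$ by the private Laplacian, each node discards the few incident edges along which $x$ varies most, and adds noise at the scale of the remaining ones. The error is small relative to the norm of $x$. This alone is not enough: a bias that depends on $x$ could erase the tiny component of $x$ along the top eigenvector. We therefore choose the discarded edges using \emph{independent copies} of $x$. The iteration becomes linear, and its covariance can be tracked in all Schatten norms simultaneously.

\paragraph{The lower bound.}
A non-private sparsifier can keep a subset of the input edges. A private one must find new edges. Given an OV instance, we test a small fraction of all pairs and give the sparsifier the graph of the orthogonal pairs found. Certain cuts witness that all its edges are orthogonal pairs, so most of the output weight must lie on orthogonal pairs too. By privacy, these include pairs we never tested. A private sparsifier thus turns known solutions into new ones.

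There are two obstacles. A call may return only about $n$ pairs while consuming more than $B$, so the tested pairs must be shared among many calls. But then the sparsifier might return the same pairs in every call. We overcome both by running it on the lines of an affine plane and permuting the coordinates of the vectors for each slope. Every tested pair is reused many times, yet the calls that contain any one fixed pair are exactly independent.

\section{Preliminaries}\label{sec:prelim}

Let $V=[n]$. We identify a graph with its vector $w\ge0$ of weights on all pairs. For $e=\{i,j\}$ let $b_e=\mathbf 1_i-\mathbf 1_j$. The Laplacian is $L_w=\sum_ew_eb_eb_e^\top$, and the value of the cut $S$ is $\mathbf 1_S^\top L_w\mathbf 1_S$. We write
\[
h\approx_{\gamma,\lambda}w\quad\text{if}\quad-\gamma(L_w+\lambda I)\preceq L_h-L_w\preceq\gamma(L_w+\lambda I).
\]
For matrices, $\|\cdot\|_r$ is the Schatten $r$-norm, $\|\cdot\|$ is the operator norm, and $\ip XY=\tr X^\top Y$. A \emph{sketch} is a function on pairs of the form $y_{ij}=\|p_i-p_j\|^2$, stored as $n$ points $p_i$ of dimension $\tO(1)$. A non-negative combination of $\tO(1)$ sketches is a sketch.

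We use the real RAM model with exact sampling, as in~\cite{EKK26}. Let $\Lambda$ be a sufficiently large constant multiple of $\log(n/\gamma)$. ``With high probability'' (w.h.p.) means that the failure probability is an arbitrarily large inverse power of $n/\gamma$.

\begin{theorem}[\cite{KS16}]\label{thm:chol}
Given a graph $h$ with $m$ edges and $\mu>0$, one can compute in time $\tO(m+n)$ an invertible $n\times n$ matrix $F$ such that w.h.p.\ $L_h+\mu I\preceq FF^\top\preceq3(L_h+\mu I)$. Both $F^{-1}$ and $F^{-\top}$ can be applied in time $\tO(m+n)$.
\end{theorem}
To obtain this form, join a new node to every node with weight $\mu$, take the sparse approximate Cholesky factor of~\cite{KS16}, delete its zero column and the row of the new node, and rescale.

\begin{theorem}[{\cite[Theorem 3.1]{Rub18}}]\label{thm:ma}
For $2\le T\le D$ there is a protocol, computable in time polynomial in $D$, of the following form. Alice holds $x\subseteq[D]$ and Bob holds $y\subseteq[D]$. Alice receives a proof of $O(D\log T/T)$ bits. The players toss $O(\log D)$ shared coins, Bob sends $O(T\log T)$ bits, and Alice accepts or rejects. If $x\cap y=\emptyset$, some proof makes her always accept. Otherwise, for every proof, she rejects with probability at least $1/2$.
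\end{theorem}

\paragraph{Orthogonal Vectors.}
We view Boolean vectors as sets. An OV instance consists of two lists of $N$ subsets of $[D]$, and asks for a disjoint pair with one set from each list. The \emph{worst-case OV hypothesis} says that for every $c>0$ there is a constant $\alpha$ such that no randomized algorithm decides OV with $D=\alpha\log N$ in time $O(N^{2-c})$. It follows from the randomized Strong Exponential Time Hypothesis~\cite{Wil05}.

A set is \emph{$p$-biased} if it contains each element independently with probability $p$. Let $D=\alpha\log_2N$ and $p=(1-2^{-4/\alpha})^{1/2}$. In the \emph{null} distribution all sets are independent and $p$-biased, and a disjoint pair exists with probability at most $N^{-2}$. In the \emph{planted} distribution, one random pair is redrawn so that its two sets are disjoint and each is still $p$-biased.

\begin{conjecture}[Planted OV~\cite{KPR25}]\label{conj:pov}
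For every $\alpha(N)\to\infty$ and $c>0$, no algorithm with running time $O(N^{2-c})$ distinguishes the two distributions with constant success probability above $1/2$.
\end{conjecture}

The savings in the exponent of the known algorithms for random OV~\cite{KW19,AAZ25} vanish as $\alpha$ grows.

\paragraph{Differential Privacy Tools.}
We use the following facts from~\cite{DR14}. Privacy parameters add up under adaptive composition, and post-processing is free. Adding independent Laplace noise of scale $\Delta/\eps$ to a vector of $\ell_1$-sensitivity $\Delta$ is $\eps$-DP.

\begin{theorem}[AboveThreshold~\cite{DR14}]\label{thm:at}
There is an $\eps$-DP algorithm that scans $k$ queries of sensitivity one against a threshold $t$, and stops at one of them or at none. Let $\Delta=8\ln(2k/\beta)/\eps$. With probability $1-\beta$, every query it passes has value at most $t+\Delta$, and a query at which it stops has value at least $t-\Delta$.
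\end{theorem}

\section{Fast Private Cut Sparsifier}\label{sec:sparsifier}

Here we derive Theorem~\ref{thm:upper} from the following result, whose proof is in Section~\ref{sec:recovery}.

\begin{theorem}\label{thm:core}
Let $\gamma\in(0,1/2)$ and $\eps\in(0,1]$. There is $\lambda_0=\tO(1/\eps)$ such that the following holds for every $\lambda\ge\lambda_0$. Given a public set $C$ of pairs and a private graph $w$ supported on $C$ with weights at most $\lambda$, an $\eps$-DP algorithm outputs in time $\tO(|C|+n)$ a graph $h\ge0$ supported on $C$ such that w.h.p.\ $h\approx_{\gamma,\lambda}w$.
\end{theorem}

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Algorithm 1.} Let $d=B/n$, $W=8\Lambda/(\gamma\eps)$ and $\lambda=\max\{\lambda_0,W\Lambda/\gamma^2\}$, where $\lambda_0$ is taken for privacy parameter $\eps/2$.
\begin{enumerate}
\item For every pair $e$, let $\tilde w_e$ be $w_e$ plus Laplace noise of scale $2/\eps$. Call $e$ \emph{heavy} if $\tilde w_e>W/2$, and \emph{light} otherwise.
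\item Put each pair in $C$ independently with probability $1/d$. Let $w'_e=\min\{w_e,W\}$ for light $e\in C$, and $w'_e=0$ for all other pairs.
\item Apply Theorem~\ref{thm:core} to $w'$ with parameters $\eps/2,\gamma,\lambda$, and call the result $h$.
\item Add the heavy pairs, with weights $\tilde w_e$, to the graph $d\cdot h$. Output a $(1\pm\gamma)$ spectral sparsifier~\cite{ST11} of the result.
\end{enumerate}
\end{minipage}}
\end{center}

\subsection{Privacy Guarantee}
Step 1 is $\eps/2$-DP. The set $C$ is independent of the input. Once $C$ and the heavy pairs are fixed, neighboring inputs give neighboring graphs $w'$, so Step 3 is $\eps/2$-DP. Step 4 is post-processing.

\subsection{Running Time}
Step 1 need not visit every pair, by a standard device~\cite{CPST12}. Each non-edge becomes heavy independently with the same known probability, which is below $n^{-2}$. We sample the set of heavy non-edges by geometric skips, draw their values from the conditional law, and sort all heavy pairs. This takes expected time $\tO(m+n)$ and has exactly the required distribution. Step 2 also uses geometric skips. The expected size of $C$ is at most $n^2/d=n^3/B$, and Steps 3 and 4 take nearly linear time.

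\subsection{Additive Error Upper Bound}
W.h.p.\ all noise terms in Step 1 are at most $2\Lambda/\eps=\gamma W/4$ in absolute value. Then heavy pairs have $w_e\ge W/4$, hence $|\tilde w_e-w_e|\le\gamma w_e$, and light pairs have $w_e\le W$.

Let $w^0$ be the light part of $w$, and let $A=L_{w^0}+d\lambda I$. The matrix $A^{-1/2}L_{dw'}A^{-1/2}$ is a sum of independent positive semidefinite terms of norm at most $2W/\lambda\le2\gamma^2/\Lambda$. Its mean is $A^{-1/2}L_{w^0}A^{-1/2}\preceq I$. By the matrix Bernstein inequality~\cite{Tro12}, w.h.p.\ it is within $\gamma$ of its mean, that is, $dw'\approx_{\gamma,d\lambda}w^0$. Theorem~\ref{thm:core} gives $dh\approx_{\gamma,d\lambda}dw'$. Therefore the output satisfies $H\approx_{O(\gamma),d\lambda}G$, where $d\lambda=\tO(B/(n\eps))$. Rescaling $\gamma$ and evaluating at $\mathbf 1_S$ proves Theorem~\ref{thm:upper}. \qed

\section{Private Laplacian Recovery}\label{sec:recovery}

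This section proves Theorem~\ref{thm:core}. The algorithm has one phase for each $\mu=2^j\lambda$, where $j=\lceil\log_2n\rceil,\dots,1,0$. Each phase produces a public graph $h\approx_{\gamma,\mu}w$.

Fix a phase and let $A=L_w+\mu I$. Note that $L_w\preceq n\lambda I$. Let $h'$ be the output of the previous phase, or $h'=0$ in the first phase. In both cases $A/2\preceq L_{h'}+2\mu I\preceq3A$. Theorem~\ref{thm:chol}, after scaling, gives a \emph{public} matrix $F$ with
\begin{equation}\label{eq:frame}
A\preceq FF^\top\preceq18A.
\end{equation}
Define
\[
u_e=F^{-1}b_e,\qquad\cL(g)=\sum_eg_eu_eu_e^\top,\qquad\cP=\{g\ge0:\cL(g)\preceq I\},\qquad N(g)=\cL(g)-\cL(w).
\]
Here $g$ ranges over weight vectors on all pairs. By \eqref{eq:frame},
\begin{equation}\label{eq:basic}
w\in\cP,\qquad\|F^{-1}\|^2\le\frac1\mu,\qquad\frac1{18n\mu}\le\|u_e\|^2\le\frac2\mu.
\end{equation}
Let $\zeta=\gamma/36$. By \eqref{eq:frame}, it suffices to find $h$ with $\|N(h)\|\le2\zeta$. Let $\xi$ be a sufficiently small constant multiple of $\zeta$. Choose an odd integer $q=2p+1=O(\zeta^{-1}\log n)$ with $(4n)^{1/q}\le1+\zeta/3$.

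We use two subroutines. Only the first one reads $w$. Let $T_F\ge n$ bound the time to apply $F^{-1}$ or $F^{-\top}$.

\begin{lemma}[Private power method]\label{lem:power}
Let $h\in\cP$ be public, let $s\in\{+1,-1\}$, and let $M=2I+sN(h)$. For every $\tau>0$ there is a $(Q/\tau)$-DP algorithm, where $Q=\tO(1)$ depends only on $n$ and $\gamma$, that outputs a sketch $\hat v$. Its running time is $\tO(T_F+|\mathrm{supp}\,w|+|\mathrm{supp}\,h|)$. If $\mu\ge(300p/\xi)^2\tau$, then w.h.p.\ all values $\hat v_e$ lie in $J=[\frac1{72n\mu},\frac{8\cdot9^p}{\mu}]$ and
\[
\bigl|\hat v\cdot g-\ip{M^{2p}}{\cL(g)}\bigr|\le\xi\tr M^{2p}\qquad\text{for all }g\in\cP.
\]
Privacy holds even if \eqref{eq:frame} fails or $h\notin\cP$.
\end{lemma}

\begin{lemma}[Packing]\label{lem:pack}
Given a set $C$ of pairs, $c\in\R^C$ and $\nu>0$, one can compute in time $\tO(|C|+T_F)$, w.h.p., one of the following:
\begin{itemize}
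\item[(i)] a vector $g\in\cP$ supported on $C$ with $c\cdot g\ge(1-O(\xi))\nu$;
\item[(ii)] a sketch $y$ such that $y_e\ge c_e$ for all $e\in C$, and $y\cdot g\le(1+3\xi)\nu$ for all $g\in\cP$.
\end{itemize}
\end{lemma}

Lemma~\ref{lem:pack} is a form of the known width-independent packing solvers~\cite{You01,PTZ16,ALO16}. Appendix~\ref{app:pack} proves the form we need.

\subsection{The Private Power Method}

\begin{proof}[Proof of Lemma~\ref{lem:power}]
A \emph{noise vector} has independent Laplace entries of variance one. Let $\Gamma$ be a geometric sequence of ratio two and length $\tO(1)$ that starts at the left end of $J$ and reaches its right end. Create $p+1$ batches, numbered $0,\dots,p$, each consisting of $k=\lceil\Lambda^5/\xi^2\rceil$ independent noise vectors in $\R^n$. For $t=0,\dots,p$ do the following.
\begin{enumerate}
\item Let $\hat v_e$ be the average of $(u_e^\top z)^2$ over the vectors $z$ of batch $t$. This is a sketch, because $u_e^\top z=b_e^\top F^{-\top}z$. If $t=p$, output it and stop. Otherwise let $\ell_e$ be the least element of $\Gamma$ that is at least $\hat v_e$, or $\max\Gamma$ if there is none.
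\item For each node $i$, run AboveThreshold with privacy parameter $\Lambda/\tau$ and threshold $2\tau$ on the queries $\sum_{j:\ell_{ij}\ge\theta}w_{ij}$, for $\theta\in\Gamma$ in decreasing order. Let $\theta_i$ be the value at which it stops, or $0$ if it does not stop.
\item For each vector $z$ in batches $t+1,\dots,p$, let $x=F^{-\top}z$, draw a fresh noise vector $\omega$, and set
\[
y_i=\sum_{j:\ell_{ij}\le\theta_i}w_{ij}\,\clip_{\Lambda\sqrt{\theta_i}}(x_i-x_j)+\tau\sqrt{\theta_i}\,\omega_i,
\qquad z\leftarrow(2I+s\cL(h))z-sF^{-1}y.
\]
Here $\clip_b$ is the projection onto $[-b,b]$.
\end{enumerate}
The values $\ell_e$ are needed only on the support of $w$, which gives the running time.

\paragraph{Privacy.}
Regard all initial vectors, thresholds and vectors $y$ as released. A change in one weight affects two runs of AboveThreshold, so Step 2 costs $2\Lambda/\tau$. In Step 3 we have $y_i=0$ whenever $\theta_i=0$. The other coordinates, divided by $\sqrt{\theta_i}$, have $\ell_1$-sensitivity $2\Lambda$ and Laplace noise of scale $\tau/\sqrt2$. Each vector $y$ therefore costs at most $3\Lambda/\tau$. We may take $Q=5\Lambda kp^2$.

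\paragraph{A linear process.}
We analyze the process without clipping. We will see that w.h.p.\ no difference in it exceeds its clipping bound, in which case the two processes coincide. Without clipping, Step 3 reads
\[
z\leftarrow(M+E_t)z-s\tau F^{-1}\diag(\theta)^{1/2}\omega,
\]
where
\[
E_t=sF^{-1}R_tF^{-\top},\qquad(R_tx)_i=\sum_{j:\ell_{ij}>\theta_i}w_{ij}(x_i-x_j).
\]
The matrix $E_t$ and the thresholds $\theta$ depend only on batches $0,\dots,t$ and on the coins of AboveThreshold. Condition on batches $0,\dots,t-1$ and on these coins in iterations $0,\dots,t-1$. At the start of iteration $t$, the remaining vectors are then independent, and each is the same linear image of its own Laplace variables. Their covariance $\Sigma_t$ satisfies $\Sigma_0=I$ and
\begin{equation}\label{eq:cov}
\Sigma_{t+1}=(M+E_t)\Sigma_t(M+E_t)^\top+\tau^2F^{-1}\diag(\theta)F^{-\top}.
\end{equation}
Note that $I\preceq M\preceq3I$. Put $\beta=30\sqrt{\tau/\mu}\le\xi/(10p)$. We prove by induction on $t$ that w.h.p.
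\begin{equation}\label{eq:ind}
\Sigma_t\succeq(1-\beta)^{2t}I,\qquad
\|\Sigma_t-M^{2t}\|_r\le\bigl((1+\beta)^t-1\bigr)\|M^{2t}\|_r\quad\text{for all }r\ge1.
\end{equation}

\paragraph{One iteration.}
Assume \eqref{eq:ind} for $t$, so that $I/2\preceq\Sigma_t\preceq2\cdot9^pI$. Let $v_e=u_e^\top\Sigma_tu_e$. If $X=\sum a_i\omega_i$ with $\sum a_i^2=1$, then $\mathbf E\,e^X=\prod(1-a_i^2/2)^{-1}\le2$, and hence $\Pr(|X|>b)\le4e^{-b}$. So w.h.p.\ $|u_e^\top z|\le\Lambda\sqrt{v_e/2}$ for every pair $e$ and every remaining vector $z$. Hoeffding's inequality, applied after truncating at this bound, shows that w.h.p.
\begin{equation}\label{eq:est}
|\hat v_e-v_e|\le\xi v_e/2\qquad\text{for all pairs }e.
\end{equation}
By \eqref{eq:basic}, it follows that $\hat v_e\in J$ and $v_e/2\le\ell_e\le4v_e$. In particular $|x_i-x_j|\le\Lambda\sqrt{\theta_i}$ whenever $\ell_{ij}\le\theta_i$, so clipping is inactive. By Theorem~\ref{thm:at}, w.h.p.\ every node $i$ satisfies
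\begin{equation}\label{eq:thr}
\sum_{j:\ell_{ij}>\theta_i}w_{ij}\le3\tau,\qquad\text{and}\qquad\sum_{j:\ell_{ij}\ge\theta_i}w_{ij}\ge\tau\ \text{ if }\theta_i>0.
\end{equation}

The first inequality in \eqref{eq:thr} controls the bias. For any $z$ and $x=F^{-\top}z$, Cauchy--Schwarz gives
\[
\|R_tx\|^2\le3\tau\sum_i\sum_jw_{ij}(x_i-x_j)^2=6\tau\,z^\top\cL(w)z\le6\tau\|z\|^2.
\]
Thus $\|E_t\|\le\sqrt{6\tau/\mu}\le\beta$. Together with \eqref{eq:cov}, this proves the first part of \eqref{eq:ind} for $t+1$.

The second inequality in \eqref{eq:thr} controls the noise. By Jensen's inequality, $v_e^r\le\|u_e\|^{2r-2}u_e^\top\Sigma_t^ru_e$ for $r\ge1$. Hence
\[
\tau\sum_i\theta_i^r\le2\sum_ew_e(4v_e)^r\le2\cdot4^r(2/\mu)^{r-1}\ip{\cL(w)}{\Sigma_t^r}\le2\cdot4^r(2/\mu)^{r-1}\tr\Sigma_t^r.
\]
As $\mu\ge\tau$, we get $\|\diag(\theta)\|_r\le(8/\tau)\|\Sigma_t\|_r$. Now \eqref{eq:cov} yields
\begin{equation}\label{eq:step}
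\|\Sigma_{t+1}-M\Sigma_tM\|_r\le\bigl(6\|E_t\|+\|E_t\|^2+8\tau/\mu\bigr)\|\Sigma_t\|_r
\le\beta\|\Sigma_t\|_r\le\beta(1+\beta)^t\|M^{2t+2}\|_r.
\end{equation}
The last step uses \eqref{eq:ind} and $M\succeq I$.

It remains to propagate the earlier error, which is zero if $t=0$. For $t\ge1$ let $r'=r(t+1)/t$. H\"older's inequality and \eqref{eq:ind} for the exponent $r'$ give
\[
\|M(\Sigma_t-M^{2t})M\|_r\le\|M\|_{2r(t+1)}^2\|\Sigma_t-M^{2t}\|_{r'}\le\bigl((1+\beta)^t-1\bigr)\|M^{2t+2}\|_r,
\]
because $\|M\|_{2r(t+1)}^2\|M^{2t}\|_{r'}=\|M^{2t+2}\|_r$. Adding \eqref{eq:step} completes the induction.

\paragraph{The output.}
Take $t=p$ and $r=1$ in \eqref{eq:ind} to get $\|\Sigma_p-M^{2p}\|_1\le(\xi/5)\tr M^{2p}$. The estimate \eqref{eq:est} and the inclusion $\hat v_e\in J$ hold for the last batch as well. For $g\in\cP$ we have $v\cdot g=\ip{\Sigma_p}{\cL(g)}\le\tr\Sigma_p$. Therefore
\[
\bigl|\hat v\cdot g-\ip{M^{2p}}{\cL(g)}\bigr|\le(\xi/2)\tr\Sigma_p+\|\Sigma_p-M^{2p}\|_1\le\xi\tr M^{2p}.\qedhere
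\]
\end{proof}

\subsection{The Recovery Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
For $h\in\cP$ let $M_\pm=2I\pm N(h)$, and define
\[
\Phi(h)=\tr M_+^q+\tr M_-^q,\qquad Y=M_+^{2p}-M_-^{2p},\qquad Z=\tr M_+^{2p}+\tr M_-^{2p}.
\]
Then $2n\le Z\le2n9^p$ and $Z\le\Phi\le3Z$. A phase starts from $h=0$ and performs $O(q/\zeta^2)$ steps, each consisting of the two parts below.

\paragraph{Finding a direction.}
Apply Lemma~\ref{lem:power} with both signs to obtain $\hat v^+$ and $\hat v^-$, and let $c=\hat v^--\hat v^+$. For all $g\in\cP$,
\begin{equation}\label{eq:grad}
\bigl|c\cdot g+\ip Y{\cL(g)}\bigr|\le\xi Z\qquad\text{and}\qquad c\cdot g\le\hat v^-\cdot g\le2Z.
\end{equation}
Run Lemma~\ref{lem:pack} for the $\tO(1)$ values $\nu=\xi(1+\xi)^j\le4n9^p$, $j\ge0$. Among the zero vector and the outcomes of type (i), let $g$ maximize $c\cdot g$. Since $w\in\cP$ is supported on $C$, outcome (ii) is impossible when $(1+3\xi)\nu<c\cdot w$. Hence
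\begin{equation}\label{eq:oracle}
g\in\cP\qquad\text{and}\qquad c\cdot g\ge c\cdot w-O(\xi)Z.
\end{equation}
By \eqref{eq:grad} and the choice of $\xi$, this implies $\ip Y{N(g)}\le\zeta Z/4$.

\paragraph{Taking a step.}
Replace $h$ by $(1-\sigma)h+\sigma g\in\cP$, where $\sigma=\zeta/(16q)$. This adds $E=\sigma(N(g)-N(h))$ to $N(h)$, and $\|E\|\le2\sigma$. Expand $\tr(M_\pm\pm E)^q$. By H\"older's inequality, a term with $j\ge2$ factors $E$ is at most $\|E\|^j\tr M_\pm^{q-j}\le\|E\|^j\tr M_\pm^{2p}$. Also $\sum_{j\ge2}\binom qj\|E\|^j\le(2q\sigma)^2$. So the new potential $\Phi'$ satisfies
\[
\Phi'\le\Phi+q\ip YE+(2q\sigma)^2Z\le\Phi+\frac\zeta{16}\Bigl(\frac{\zeta Z}2-\ip Y{N(h)}\Bigr).
\]
Diagonalizing $N(h)$ shows that $\ip Y{N(h)}=\Phi-2Z\ge0$.

Let $\Phi_*=2n(2+\zeta)^q$. If $\Phi\le\Phi_*$, then $\Phi'\le2\Phi_*$. If $\Phi>\Phi_*$, the power mean inequality gives $Z\le(2n)^{1/q}\Phi^{1-1/q}\le\Phi/(2+\zeta)$. Then $\ip Y{N(h)}\ge\zeta Z$, and so $\Phi'\le(1-\zeta^2/96)\Phi$. Initially $\Phi\le2n3^q$. After $O(q/\zeta^2)$ steps we therefore have $\Phi\le2\Phi_*$, and
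\[
2+\|N(h)\|\le\Phi^{1/q}\le(1+\zeta/3)(2+\zeta)\le2+2\zeta,
\]
as required.

\paragraph{Putting the phases together.}
All phases together make $K=\tO(1)$ calls to Lemma~\ref{lem:power}, where $K$ depends only on $n$ and $\gamma$. Everything else is post-processing. Set $\tau=KQ/\eps$ and $\lambda_0=(300p/\xi)^2\tau=\tO(1/\eps)$. The algorithm is then $\eps$-DP. All iterates are supported on $C$, so each step takes time $\tO(|C|+n)$. If a computation on public data exceeds its time bound, we stop and output $0$. A union bound over the $\tO(1)$ subroutine calls finishes the proof.
\end{proof}

\section{Running Time Lower Bound}\label{sec:lower}

Suppose that an algorithm $\cA$ as in Theorem~\ref{thm:lower} exists. Decreasing $\eta$ only weakens this supposition, so we may assume $2a+2\eta\le1$. Let $\kappa=\eta/7$. We prove the following unconditional reduction.

\begin{theorem}\label{thm:reduction}
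Given $\cA$, there are a function $\alpha(N)\to\infty$ and an algorithm with running time $O(N^{2-\kappa/5})$ that have the following property. Let $D=\alpha\log_2N$ and $p\in(0,1)$. Suppose that one pair of an OV instance is an arbitrary fixed pair of disjoint sets, and that all other sets are independent and $p$-biased. Then the algorithm finds a disjoint pair with probability $1-o(1)$.
\end{theorem}

This algorithm finds a disjoint pair under the planted distribution, whereas under the null distribution one exists with probability $o(1)$. That contradicts Conjecture~\ref{conj:pov} and proves Theorem~\ref{thm:lower}.

\paragraph{Parameters.}
The notation of this section is independent of Section~\ref{sec:recovery}. Let $n$ be a prime between $N^{1/4}/2$ and $N^{1/4}$. In Theorem~\ref{thm:ma}, choose $T=T(\alpha)$ so large that the number $M$ of possible proofs is at most $n^\kappa$. Let $\Sigma$ be the set of Bob's messages and put $\gamma=1/(16|\Sigma|)$. The numbers $T$, $1/\gamma$ and $f(\gamma)$ are computable functions of $\alpha$. We let $\alpha(N)$ grow so slowly that they, and $\alpha$ itself, are at most $\log N$.

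A uniform $s$-subset of $[\ell]$ is disjoint from a fixed $t$-subset, and vice versa, with probability
\[
\rho(\ell,s,t)=\frac{(\ell-s)!\,(\ell-t)!}{\ell!\,(\ell-s-t)!}\qquad(s+t\le\ell).
\]
Let $\rho_*=n^{a+3\kappa-1}$. In the next two lemmas we fix $\ell\le D$, $s$ and $t$ such that $\rho=\rho(\ell,s,t)\in[\rho_*,D\rho_*]$. Left nodes carry $s$-subsets of $[\ell]$ and right nodes carry $t$-subsets. Each left--right pair is \emph{probed} independently with probability $q=n^{-\kappa}$. A probed pair whose sets are disjoint is a \emph{hint}.

\subsection{Finding New Pairs in One Block}

A \emph{block} consists of $n$ left nodes, $n$ right nodes and the hints between them. We \emph{process} it as follows. Number the nodes on each side in a uniformly random order. Assign each hint to the first proof that makes Alice always accept it. For each proof $\mu$, let $G_\mu$ be the graph of the hints assigned to $\mu$, and run $\cA$ on $G_\mu$ with fresh coins. \emph{Report} all left--right edges of the $M$ output graphs.

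\begin{lemma}\label{lem:block}
Suppose that the sets in a block are independent and uniform. Fix a left--right pair $e$. Conditioned on $e$ being disjoint and not probed, $e$ is reported with probability at least $1/(90M\rho n)$.
\end{lemma}

\begin{proof}
We first use accuracy, with no conditioning. The number of hints at a left node is binomial with mean $\Delta=q\rho n$, where $n^{a+2\kappa}\le\Delta\le Dn^{a+2\kappa}$. With probability $1-o(1)$, all these numbers lie in $[\Delta/2,2\Delta]$. Then some graph $G=G_\mu$ has $m$ edges, where
\[
n^{1+a+\kappa}/2\le n\Delta/(2M)\le m\le2n\Delta\le n^{1+a+\eta}.
\]
With probability at least $2/3$, the corresponding output $H$ satisfies \eqref{eq:goal} with $B=f(\gamma)(2n)^{1+a}\le\gamma m/3$. The weight between two disjoint node sets is $w(X,Y)=\frac12(w(X)+w(Y)-w(X\cup Y))$. Hence
\begin{equation}\label{eq:rect}
|w_H(X,Y)-w_G(X,Y)|\le\tfrac32(\gamma m+B)\le2\gamma m\le m/8.
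\end{equation}

For coins $r$ and a message $\sigma\in\Sigma$, let $X_{r,\sigma}$ be the set of left nodes for which Alice rejects $(\mu,r,\sigma)$. Let $Y_{r,\sigma}$ be the set of right nodes for which Bob sends $\sigma$ on coins $r$. By the definition of $G_\mu$ we have $w_G(X_{r,\sigma},Y_{r,\sigma})=0$. An intersecting pair, on the other hand, lies in $\bigcup_\sigma X_{r,\sigma}\times Y_{r,\sigma}$ for at least half of all $r$. Averaging \eqref{eq:rect} over $r$, we see that $H$ puts weight at most $2|\Sigma|\cdot2\gamma m=m/4$ on intersecting left--right pairs. Its total left--right weight is at least $7m/8$. So it puts weight at least $5m/8$ on disjoint left--right pairs.

Let $X$ be the set of left endpoints of these edges of $H$. By \eqref{eq:rect}, with $Y$ the whole right side, at least $m/2$ edges of $G$ meet $X$. Thus $|X|\ge m/(4\Delta)\ge n/(8M)$. The expected number of reported disjoint pairs is therefore at least $n/(16M)$. All $n^2$ pairs are symmetric, so
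\[
\Pr(e\text{ is reported}\mid e\text{ is disjoint})\ge\frac1{16M\rho n}.
\]

Now we use privacy. Let $P_1$ and $P_0$ be this probability conditioned further on $e$ being probed and not probed, respectively. With the sets, the numbering and the other probes fixed, probing $e$ adds one edge to one of the graphs $G_\mu$. Hence $P_1\le\exp(1)P_0+1/(2n)$, and
\[
\frac1{16M\rho n}\le qP_1+(1-q)P_0\le\exp(1)P_0+\frac q{2n}.
\]
Since $Mq\rho\le Dn^{a+3\kappa-1}=o(1)$, the last term is at most half of the left side. The lemma follows.
\end{proof}

\subsection{Reusing the Hints}

\begin{lemma}\label{lem:list}
Consider $n^2$ left nodes and $n^2$ right nodes. Suppose that one pair $e$, unknown to the algorithm, carries fixed disjoint sets, and that all other sets are independent and uniform. In expected time $\tO(n^{4-\kappa})$ one can compute a list of pairs that contains $e$ with probability $1-\exp(-n^{\Omega(1)})$. The time bound holds for every input.
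\end{lemma}

\begin{proof}
Probe the pairs once, in expected time $\tO(qn^4)$, and put all hints on the list. Identify each side with the plane $\mathbb F_n^2$. Let $R=\lceil n^{a+5\kappa}\rceil\le n$. In round $b=1,\dots,R$, the lines of slope $b$ partition each side into $n$ groups of $n$ nodes. Apply one fresh uniform permutation of $[\ell]$ to all the sets; this preserves the hints. Then process the $n^2$ blocks formed by a left line and a right line, and add the reported pairs to the list. Abort if a block has more than $n^{1+a+3\kappa}$ hints.

In each round, every hint is sent to its block in constant time. Assigning the hints of a block to proofs by exhaustive search takes time $\tO(n^{1+a+4\kappa})$, which is $\tO(n^{2-a-\eta})$ because $2a+2\eta\le1$. The expected time for all rounds is therefore
\[
\tO\bigl(R\cdot n^2\cdot M\cdot n^{2-a-\eta}\bigr)=\tO(n^{4+6\kappa-\eta})=\tO(n^{4-\kappa}).
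\]

By a Chernoff bound on the number of hints at each left node of each block, an abort has probability $\exp(-n^{\Omega(1)})$. So we may analyze the procedure without the abort rule. If $e$ is probed, it is on the list. Condition on the opposite event.

In each round exactly one block contains $e$. Two lines of different slopes meet in one point, so two of these $R$ blocks share no node other than the endpoints of $e$. In particular they share no left--right pair other than $e$. The fresh permutation turns the sets of $e$ into a uniform disjoint pair, independently in each round. The other sets in these blocks remain independent and uniform, whatever the permutations are. Thus the $R$ blocks are independent, and each has exactly the conditional distribution in Lemma~\ref{lem:block}. The probability that none of them reports $e$ is at most
\[
\exp\bigl(-R/(90M\rho n)\bigr)\le\exp\bigl(-n^\kappa/(90D)\bigr).\qedhere
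\]
\end{proof}

\subsection{Solving Orthogonal Vectors}

Lemma~\ref{lem:list} needs an instance with many disjoint pairs. We obtain one by keeping only a prefix of the coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
For each triple $(\ell,s,t)$ with $s+t\le\ell\le D$, consider the class of left sets with $s$ elements in $[\ell]$ and the class of right sets with $t$ elements in $[\ell]$. Below, to \emph{test} a pair means to check whether the original sets are disjoint.
\begin{itemize}
\item If one class has fewer than $n^2$ members, test all pairs between the two classes.
\item Otherwise, if $\ell=D$, test $n^2$ pairs that form a matching between the classes.
\item Otherwise, if $\rho(\ell,s,t)\in[\rho_*,D\rho_*]$, cover each class by at most $2N/n^2$ pools of exactly $n^2$ members. Apply Lemma~\ref{lem:list} to every pair of pools, with all sets restricted to $[\ell]$, and test the listed pairs.
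\end{itemize}
The matchings and pools are chosen using only the positions of the class members in the lists. The expected time is $\tO(N^{3/2}+N^2n^{-\kappa})=\tO(N^{2-\kappa/4})$. By Markov's inequality, stopping after $N^{2-\kappa/5}$ steps loses only $o(1)$ in the success probability.

Let $(x,y)$ be the fixed disjoint pair, and let $\rho_\ell=\rho(\ell,|x\cap[\ell]|,|y\cap[\ell]|)$. Then $\rho_0=1$. If $\ell+1$ lies in neither set, then $\rho_{\ell+1}\ge\rho_\ell$. If it lies in $x$, then $\rho_{\ell+1}/\rho_\ell=(\ell+1-|y\cap[\ell]|)/(\ell+1)\ge1/D$, and similarly if it lies in $y$.

Take the largest $\ell$ with $\rho_\ell\ge\rho_*$, and consider the two classes that contain $x$ and $y$. Condition on the number of elements that each set has in $[\ell]$. The restrictions to $[\ell]$ of the other members of these classes are then independent and uniform. If a class has fewer than $n^2$ members, then $(x,y)$ is tested. Otherwise, if $\ell=D$, at least $n^2-2$ tested pairs are independently disjoint with probability at least $\rho_*\ge1/n$, so one of them is disjoint with probability $1-o(1)$. In the remaining case $\rho_*\le\rho_\ell\le D\rho_{\ell+1}<D\rho_*$, and Lemma~\ref{lem:list} lists $(x,y)$ with probability $1-o(1)$.
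\end{proof}

For constant $\alpha$, the same proof calls $\cA$ with a single constant $\gamma$. So the hardness does not come from asking for rapidly vanishing multiplicative error.

\begin{proof}[Proof of Corollary~\ref{cor:budget}]
Let $B=n^{3/(1+c)}$, so that $n^3/B=B^c$. After Step 1 of Algorithm 1, release $\sum_{e\text{ light}}\min\{w_e,W\}$ with Laplace noise of scale $1/\eps$. W.h.p.\ the noise is at most $W$ in absolute value. If the result is at most $2WB$, discard the light pairs and go to Step 4 with $h=0$. This changes each cut by at most $3WB=\tO(B/\eps)$. Otherwise $m\ge B$, and the rest of the algorithm takes time $\tO(m+B^c)\le\tO(m^c)$. Halving $\eps$ pays for the extra release.

For the lower bound, suppose that error $\tO(n^b)$ is attainable for some $b<3/(1+c)$. Choose $a\in[0,1/2)$ with $b<1+a<3/(1+c)$. For small $\eta>0$ we have $c(1+a+\eta)<2-a-\eta$, which contradicts Theorem~\ref{thm:lower}.
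\end{proof}

\section{Faster Sparsifiers from Faster Orthogonal Vectors}\label{sec:converse}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Suppose that for some $\kappa\in(0,1/8]$ and every constant $\alpha$, OV with $D=\alpha\log N$ can be decided in time $O(N^{2-8\kappa})$. We obtain time $\tO(m+n^{2-\kappa})$. Run Algorithm 1 with $d=1$, without writing down the set of all pairs, and return to the notation of Section~\ref{sec:recovery}. Lemma~\ref{lem:power} does not need a public support. It therefore suffices to find a vector $g$ satisfying \eqref{eq:oracle} in time $\tO(n^{2-\kappa})$, using public data only. Note that $\xi$ is now a constant.

\paragraph{Generating candidates.}
We use sampling in the style of Clarkson~\cite{Cla95}. Let $C_0$ contain each pair independently with probability $n^{-\kappa}$. For each value of $\nu$, start with $C=C_0$ and run Lemma~\ref{lem:pack}. If it returns a sketch $y$, call a pair $e$ \emph{violated} if $\hat v^-_e>\hat v^+_e+y_e$, and \emph{strongly violated} if $\hat v^-_e\ge(1+\xi)(\hat v^+_e+y_e)$. Add all strongly violated pairs to $C$ and try again, for at most $\lceil1/\xi\rceil+1$ attempts in total.

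Suppose that $(1+3\xi)\nu\le c\cdot w-4\xi Z$. A returned sketch then satisfies $(c-y)\cdot w\ge4\xi Z$. Pairs that are not strongly violated have $c_e-y_e\le\xi\hat v^-_e$, so by \eqref{eq:grad} they contribute at most $2\xi Z$ to this sum. The strongly violated pairs therefore contribute at least $2\xi Z$ to $\hat v^-\cdot w$. None of them is in $C$ yet, and $\hat v^-\cdot w\le2Z$. Hence at most $1/\xi$ attempts return a sketch, and some attempt has outcome (i). Taking the best outcome over all $\nu$ gives \eqref{eq:oracle}.

\paragraph{There are few violated pairs.}
The set of violated pairs is determined by the signs of $\binom n2$ quadratic polynomials in the $\tO(n)$ coordinates of three sketches. By Warren's theorem~\cite{War68}, there are $\exp(\tO(n))$ possible sets. A fixed set of $k$ pairs avoids $C_0$ with probability at most $\exp(-kn^{-\kappa})$. So w.h.p.\ every possible set that avoids $C_0$ has size $\tO(n^{1+\kappa})$. This applies to the violated pairs, since $y\ge c$ on $C_0$.

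\paragraph{Listing the strongly violated pairs.}
We follow the reductions of Chen and Williams~\cite{CW19}. Let $b=(1+\xi)^{1/3}$, and let $d^1=\hat v^-$ and $d^2=\hat v^++y$. Both are sketches, and the values of $d^1$ lie in $J$. For one of $\tO(1)$ powers $r$ of $b$, a strongly violated pair has $d^1_e\ge b^2r$ and $d^2_e\le r$. Fix $r$. We construct a test that accepts such pairs and rejects all pairs with $d^1_e\le br$ or $d^2_e\ge br$. It then accepts only violated pairs.

Map a point $x$ of a sketch to the parity of $\lfloor\omega^\top x/\sqrt r+\phi\rfloor$, where $\omega$ is a standard Gaussian vector and $\phi$ is uniform in $[0,2]$. By the Fourier series of the square wave, two points at squared distance $d$ get different bits with probability
\[
\frac12-\sum_{j\ge1\text{ odd}}\frac4{\pi^2j^2}\exp\bigl(-\pi^2j^2d/(2r)\bigr).
\]
This is strictly increasing in $d/r$. Take $O(\log n)$ independent bits for each of the two sketches. W.h.p., comparing the two Hamming distances with suitable thresholds is a test of the required kind.

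Split the bits into segments of a large constant length $k$, and enumerate the Hamming distances in all segments. There are at most $(k+1)^{O(\log n)/k}\le n^\kappa$ choices, and we keep those that pass the test. Each choice gives an OV instance with one element for each segment and each $k$-bit string. A left set contains this element if the node has that string in that segment. A right set contains it if the node's segment is not at the chosen distance from that string. The dimension is $O(\log n)$, and the disjoint pairs are exactly the pairs with the chosen distances.

To list them, split the nodes into groups of size $n^{1/4}$. Run the OV algorithm, with error reduced by repetition, on all $O(n^{3/2})$ pairs of groups. This takes time $\tO(n^{2-2\kappa})$. Then search the $\tO(n^{1+\kappa})$ positive pairs of groups exhaustively, in time $\tO(n^{3/2+\kappa})\le\tO(n^{2-2\kappa})$. Summing over all choices and all $r$ gives $\tO(n^{2-\kappa})$. All sets $C$, and hence the supports of all iterates, also have size $\tO(n^{2-\kappa})$.
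\end{proof}

\section{Applications}\label{sec:apps}

A non-private algorithm can be run on our sparsifier at no cost in privacy. We give two examples in which the whole computation takes nearly linear time on dense graphs. Let $\phi_G(S)=w_G(S)/\min\{|S|,|V\setminus S|\}$.

\begin{corollary}
There are $\eps$-DP algorithms with expected running time $n^2\polylog n$ that w.h.p.\ output
\begin{itemize}
\item \textbf{(Max-Cut)} a set $S$ with $w_G(S)\ge0.878\max_{S'}w_G(S')-n\polylog(n)/\eps$;
\item \textbf{(Sparsest Cut)} a set $S$ with $\phi_G(S)\le O(\sqrt{\log n})\min_{S'}\phi_G(S')+\polylog(n)/\eps$.
\end{itemize}
\end{corollary}

\begin{proof}
Compute $H$ by Theorem~\ref{thm:upper} with $B=n$ and a small constant $\gamma$. Applying the guarantee to the smaller side of a cut gives $|\phi_G(S)-\phi_H(S)|\le\gamma\phi_G(S)+\tO(1/\eps)$. For Max-Cut, run the Goemans--Williamson algorithm~\cite{GW95}, whose ratio exceeds $0.8785$, in the implementation of Klein and Lu~\cite{KL96}. For Sparsest Cut, run the $O(\sqrt{\log n})$-approximation of Arora, Hazan and Kale~\cite{AHK10}. Both take time $\tO(n^2)$ on $H$. Apply the error bounds to the returned cut and to an optimal cut of $G$.
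\end{proof}

\section{Conclusion}\label{sec:conclusion}

Private cut sparsification with additive error $\tO(B)$ takes time $\tO(m+n^3/B)$, and a polynomial improvement would give a truly subquadratic algorithm for random Orthogonal Vectors.

Two questions remain. First, our lower bound uses an average-case conjecture, while the converse needs a worst-case algorithm. Can Theorem~\ref{thm:lower} be based on the worst-case OV hypothesis? Second, the reduction uses both that $\gamma$ is small and that the output is a non-negative graph. Are nearly linear time and nearly linear error simultaneously possible with a large approximation factor, or with a data structure in place of a graph?

\appendix
\section{Proof of Lemma~\ref{lem:pack}}\label{app:pack}

Discard the pairs with $c_e\le0$, for which $y_e\ge c_e$ holds automatically. Using a random projection to estimate the norms $\|u_e\|$, initialize $g$ on $C$ so that $g_e\|u_e\|^2\in[1/(2n^2),1/n^2]$. Write
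\[
\Psi=\cL(g),\qquad\varphi=\ln\tr e^\Psi,\qquad P=e^\Psi/\tr e^\Psi,\qquad S=\xi^{-1}\ln(10n).
\]
Initially $\Psi\preceq I$, so $\varphi\le1+\ln n$.

In round $t$, compute an estimate of $\varphi$ with additive error at most one, and a sketch $y^t$ with $y^t_e=(1\pm\xi)\,\nu\,u_e^\top Pu_e$ for all pairs. If the estimate is at least $S$, return $g/(S+2)$. Otherwise multiply $g_e$ by $1+\xi/(S+1)$ for every $e\in C$ with $y_e^t\le c_e$.

Before an update we have $\|\Psi\|\le\varphi\le S+1$. So the increment $g'$ of $g$ satisfies $0\preceq\cL(g')\preceq\xi I$, and $\|\Psi\|\le S+2$ at all times. In particular, a Taylor polynomial of degree $\tO(1)$ approximates $e^{\Psi/2}$ spectrally within a factor $1\pm\xi/10$. Apply this polynomial, and then $F^{-\top}$, to $\tO(1)$ Gaussian vectors. By the Johnson--Lindenstrauss lemma this gives w.h.p.\ the estimate and the sketch, in time $\tO(|C|+T_F)$ per round.

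By the Golden--Thompson inequality and $e^{\cL(g')}\preceq I+(1+\xi)\cL(g')$, an update increases $\varphi$ by at most
\[
(1+\xi)\ip P{\cL(g')}\le\frac{1+\xi}{1-\xi}\cdot\frac{c\cdot g'}\nu.
\]
When a vector is returned we have $\varphi\ge S-1$, so $c\cdot g\ge(1-2\xi)(S-2-\ln n)\nu$. Thus $g/(S+2)$ lies in $\cP$ and has value at least $(1-O(\xi))\nu$. This is outcome (i).

Since $g_e\|u_e\|^2\le S+2$ throughout, each pair is updated at most $T_0=O((S/\xi)\log(nS))$ times. If no vector has been returned after $\lceil T_0/\xi\rceil$ rounds, let $y$ be the average of the sketches $y^t$ divided by $1-\xi$. Each $e\in C$ has $y^t_e>c_e$ in at least a $1-\xi$ fraction of the rounds, so $y_e\ge c_e$. Every $g^*\in\cP$ has $\ip P{\cL(g^*)}\le1$ in each round, so $y\cdot g^*\le\frac{1+\xi}{1-\xi}\nu\le(1+3\xi)\nu$. This is outcome (ii). \qed

\end{document}
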